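\documentclass{amsart}
\usepackage{amssymb}
\usepackage{microtype}
\usepackage[colorlinks,citecolor=blue,urlcolor=black,linkcolor=black]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[theorem]
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\PP}{PP}
\DeclareMathOperator{\pp}{pp}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\pcf}{pcf}
\newcommand{\zfc}{\mathsf{ZFC}}
\newcommand{\ch}{\mathsf{CH}}
\newcommand{\gch}{\mathsf{GCH}}
\newcommand{\bx}{\mathop{\square}\nolimits}
\newcommand{\bb}{\mathfrak b}
\newcommand{\dd}{\mathfrak d}

\title{Normality in Box Products of Ordinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 1974 Rudin took up the question of which countable box products of ordinals are normal. Assuming $\ch$, she proved normality for two classes of products and observed that a third class is nonnormal. These classes are not exhaustive, and we complete the classification by a criterion from pcf theory. The criterion is necessary in $\zfc$. It is sufficient whenever the countable box powers of countable compact ordinals are paracompact, hence under $\ch$, under $\bb=\dd$, and under $\dd=\mathfrak c$. It follows that, relative to large cardinals, $\ch$ does not decide the normality of $\aleph_{\omega+2}\times\bx_{n<\omega}(\omega_n+1)$. Under $\bb=\dd$ we also determine which of these products are countably paracompact.
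\end{abstract}
\maketitle

\section{Introduction}

Mary Ellen Rudin found her Dowker space~\cite{Rudin1971} inside a box product of ordinals, and three years later she turned to the products themselves~\cite{Rudin1974}. Which of them are normal?

Factors that are at most $\omega$ are discrete and have no effect on the answer. Finite products are covered by the work of Conover~\cite{Conover}. By a theorem of Lawrence~\cite{Lawrence}, a box product with uncountably many factors above $\omega$ is never normal. The question therefore concerns the spaces
\begin{equation}\label{eq:X}
 X=\bx_{n<\omega}\alpha_n,\qquad\text{where }\alpha_n>\omega\text{ for every }n.
\end{equation}

Rudin distinguished three classes of such products.
\begin{itemize}
\item Under $\ch$, the space $X$ is paracompact if every factor is $\sigma$-compact.
\item Under $\ch$, the space $X$ is normal in a second class of cases, where a factor has uncountable cofinality $\kappa$ and the products formed from the other factors are small in cardinality compared with $\kappa$.
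\item The space $X$ is not normal if one factor has uncountable cofinality $\kappa$ and another exceeds $\kappa$. It then contains a closed copy of $\kappa\times(\kappa+1)$.
\end{itemize}
Between the last two classes lie the products in which $\kappa$ bounds each of the other factors but not the size of their product. The simplest is $\kappa\times\bx^\omega(\omega+1)$ with $\kappa\leq\mathfrak c$. Erd\H os and Rudin~\cite{ErdosRudin} showed that this space is not normal if $\omega^\omega$ has a scale of length $\kappa$, while Kunen showed that such spaces can consistently be normal; see also~\cite{vanDouwen}. To our knowledge, no criterion has been given that covers all the remaining products.

Recently, Eisworth and Kojman~\cite{EK} characterized the normality of generalized Rudin spaces in terms of Shelah's pseudopower function. Their idea is that a large pseudopower produces two scales of the same length. Matching the terms of these scales gives a diagonal that cannot be separated from an edge of the space. When there is no such pair of scales, discrete families remain discrete in a paracompact superspace. An ordinal of uncountable cofinality can play the part of one of the two scales, and this suggests returning to Rudin's problem.

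\medskip

\noindent{\bf Main Question.}
{\em For which sequences $\langle\alpha_n:n<\omega\rangle$ is the space~\eqref{eq:X} normal?}

\medskip

Every space~\eqref{eq:X} contains a closed copy of $\bx^\omega(\omega+1)$, so any positive result involves the classical box product problem. This is the reason for Rudin's use of $\ch$. We use the following weaker hypothesis:
\begin{equation}\tag{P}\label{P}
 \bx^\omega(\gamma+1)\text{ is paracompact for every countable ordinal }\gamma.
\end{equation}
It follows from $\bb=\dd$ by van Douwen~\cite{vanDouwen} and from $\dd=\mathfrak c$ by Roitman~\cite{Roitman}. We do not address whether it is provable in $\zfc$.

A regular uncountable cardinal $\kappa$ is a \emph{calibre} of a directed set if every $\kappa$-sequence in that set has a bounded subsequence of length $\kappa$. For a singular cardinal $\nu$ of countable cofinality, $\PP(\nu)$ is the set of lengths of scales at $\nu$, and $\pp(\nu)$ is its supremum; the definitions are recalled in Section~\ref{sec:prelim}. For $X$ as in~\eqref{eq:X}, put
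\[
 U=\{n<\omega:\cf(\alpha_n)>\omega\},\qquad
 \ell=\min_{k<\omega}\,\sup_{n\geq k}\alpha_n,\qquad
 Y_n=\bx_{m\neq n}\alpha_m .
\]
Our answer to the main question is the following.

\begin{theorem}\label{thm:main}
Assume~\eqref{P}, and let $X$ be as in~\eqref{eq:X}. The following are equivalent:
\begin{enumerate}
\item $X$ is normal;
\item $X$ is collectionwise normal;
\item for every $n\in U$, the cardinal $\kappa=\cf(\alpha_n)$ satisfies
\begin{enumerate}
\item[(a)] $\alpha_m\leq\kappa$ for all $m\neq n$,
\item[(b)] $\kappa$ is a calibre of $\omega^\omega$, and
\item[(c)] $\kappa\notin\PP(\nu)$ for every singular $\nu\leq\ell$ of countable cofinality.
\end{enumerate}
\end{enumerate}
The implication $(1)\Rightarrow(3)$ holds in $\zfc$.
\end{theorem}

If $\bb=\dd$, then (b) just says that $\kappa\neq\bb$. If (a) holds and $\kappa$ is a successor cardinal, then (c) says that $\pp(\nu)<\kappa$ for the cardinals $\nu$ in question. Thus the theorem is easy to apply to particular spaces.

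\begin{corollary}\label{cor:examples}\leavevmode
\begin{enumerate}
\item In $\zfc$, the space $\aleph_{\omega+1}\times\bx_{n<\omega}(\omega_n+1)$ is not normal.
\item Under $\ch$, the space $\aleph_{\omega+2}\times\bx_{n<\omega}(\omega_n+1)$ is normal if and only if $\pp(\aleph_\omega)=\aleph_{\omega+1}$.
\item Under $\ch$, the space $\bx^\omega\nu^{++}$ is normal for every singular $\nu$ of countable cofinality if and only if $\pp(\nu)=\nu^+$ for every such $\nu$.
\item Under $\gch$, the space $X$ is normal if and only if
\[
 \Bigl|\prod_{m\neq n}(y(m)+1)\Bigr|<\cf(\alpha_n)\qquad\text{for all }n\in U\text{ and }y\in Y_n.
\]
\end{enumerate}
\end{corollary}

The space in~(2) is normal under $\gch$. It is not normal in Magidor's model~\cite{Magidor}, where $\gch$ holds below $\aleph_\omega$ and $2^{\aleph_\omega}=\pp(\aleph_\omega)=\aleph_{\omega+2}$. Item~(4) shows that a criterion in terms of cardinality is exact under $\gch$. It is not exact in general. For instance, $\bx^\omega\omega_1$ is normal under Martin's Axiom with $\mathfrak c>\aleph_1$, and $\bx^\omega\omega_2$ is normal whenever $\dd=\aleph_1$, however large the continuum is.

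The criterion can also be stated without pcf theory. In Section~\ref{sec:top} we obtain the following version, which shows in addition that none of these products is a Dowker space.

\begin{corollary}\label{cor:top}
Assume~\eqref{P}. Then $X$ is normal if and only if the projection $X\to Y_n$ is a closed map for every $n\in U$. If $\cf(\alpha_n)>\dd$ for all $n\in U$, this is equivalent to
\[
 t(y,Y_n)<\cf(\alpha_n)\qquad\text{for all }n\in U\text{ and }y\in Y_n,
\]
and to the same inequality for character. If $X$ is normal, then it is countably paracompact.
\end{corollary}

Finally, the obstructions that come from scales are stronger than the one given by $\kappa\times(\kappa+1)$, since they destroy countable paracompactness as well.

\begin{theorem}\label{thm:cpc}
Assume $\bb=\dd$. Then $X$ is countably paracompact if and only if, for every $n\in U$, the cardinal $\kappa=\cf(\alpha_n)$ satisfies \textup{(b)} and \textup{(c)}, and $\alpha_m\leq\kappa$ for all but finitely many $m$.
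\end{theorem}

\section{Notation and preliminaries}\label{sec:prelim}

\subsection{Box products}

Ordinals carry the order topology. Inequalities between functions are pointwise, and a star on a relation allows finitely many exceptions. It is convenient to admit $-1$ as a value below all ordinals. For a point $y$ of a box product of ordinals, let
\[
 Q_y=\{h:-1\leq h(n)<y(n)\text{ for all }n\},
\]
directed by $\leq$. The sets $(h,y]=\{x:h<x\leq y\}$, for $h\in Q_y$, form a neighborhood base at $y$. We write $t(y,Y)$ and $\chi(y,Y)$ for the tightness and character of $Y$ at $y$, both taken to be infinite.

A subset of a countable box product is \emph{saturated} if it is closed under $=^*$. The sets
\[
 N(h,y)=\{x:h<^*x\leq^*y\}\qquad(h\in Q_y)
\]
are saturated and clopen, and every saturated neighborhood of $y$ contains one of them. A countable intersection of saturated open sets is open. Indeed, if the $j$th set contains the box $\prod_nB^j_n$, then all of them contain $\prod_n\bigcap_{j\leq n}B^j_n$. The quotient of $\bx_nK_n$ by $=^*$ is denoted by $\nabla_nK_n$.

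\begin{theorem}[Kunen~\cite{Kunen}]\label{thm:kunen}
If each $K_n$ is compact Hausdorff, then $\bx_{n<\omega}K_n$ is paracompact if and only if $\nabla_{n<\omega}K_n$ is paracompact.
\end{theorem}

Cozero subsets of $\nabla_nK_n$ are clopen. If this space is paracompact, we can therefore refine any open cover by a locally finite clopen cover, and then by a partition into clopen sets.

We will often use Kuratowski's theorem that the projection $K\times Y\to Y$ is closed when $K$ is compact.

\subsection{Calibres}

\begin{lemma}\label{lem:calibre}
Let $\kappa$ be regular and uncountable, and let $Q$ be a directed set.
\begin{enumerate}
\item $\kappa$ is a calibre of $Q$ if and only if every function $\pi:Q\to\kappa$ is bounded on some cofinal subset of $Q$.
\item A directed set and its cofinal subsets have the same calibres. Having calibre $\kappa$ is preserved by finite products, and it holds if $\cf(Q)<\kappa$.
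\item $\kappa$ is a calibre of $(\omega^\omega,\leq)$ if and only if it is a calibre of $(\omega^\omega,\leq^*)$. This holds if $\kappa<\bb$ or $\kappa>\dd$, and it fails if $\kappa=\bb$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), suppose $\pi$ is bounded on no cofinal set. For each $\eta<\kappa$, choose $q_\eta$ such that $\pi(q)>\eta$ for all $q\geq q_\eta$. No subsequence of length $\kappa$ is then bounded. Conversely, if $\langle q_\eta:\eta<\kappa\rangle$ has no bounded subsequence of length $\kappa$, then $\pi(q)=\sup\{\eta+1:q_\eta\leq q\}$ maps into $\kappa$ and is bounded on no cofinal set.

Item (2) is immediate. For (3), suppose $\kappa$ many functions are $\leq^*g$. Then $\kappa$ many of them are at most $g$ from the same coordinate on and agree with each other before that coordinate, so they are pointwise bounded. The rest follows from the definitions of $\bb$ and $\dd$, and from the existence of an unbounded $<^*$-increasing sequence of length $\bb$.
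\end{proof}

\subsection{Pcf preliminaries}

Let $J$ be a proper ideal on the index set of a product of regular cardinals. We write $f<_Jg$ if $f(i)<g(i)$ outside a set in $J$. A \emph{scale} modulo $J$ is a $<_J$-increasing and $<_J$-cofinal sequence of regular length.

Let $\nu$ be singular of countable cofinality. Then $\PP(\nu)$ consists of the lengths of scales in products $\prod A$ modulo $J$, where $A$ is a countable cofinal set of regular cardinals below $\nu$ and $J$ contains the bounded subsets of $A$. Every member of $\PP(\nu)$ exceeds $\nu$, and $\pp(\nu)=\sup\PP(\nu)$. For a set $A$ of regular cardinals, $\pcf(A)$ is the set of cofinalities of ultraproducts $\prod A/\mathcal D$. We need three theorems of Shelah~\cite[Chapters~I and~II]{Shelah}.
\begin{enumerate}
\item If $A$ is a nonempty countable set of uncountable regular cardinals, then $\pcf(A)$ has a maximum, and $\cf(\prod A,\leq)=\max\pcf(A)$.
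\item $\nu^+\in\PP(\nu)$.
\item (No Holes) If $\nu<\kappa\leq\lambda$, where $\kappa$ is regular and $\lambda\in\PP(\nu)$, then $\kappa\in\PP(\nu)$.
\end{enumerate}

\section{The pcf characterization of normality}\label{sec:main}

We begin by putting conditions (a)--(c) into the forms needed for the two directions of Theorem~\ref{thm:main}. For $y\in Y_n$, let $A_y$ be the set of uncountable cofinalities of coordinates of $y$. We use the convention $\max\pcf(\varnothing)=0$. The first implication below adapts the argument of~\cite[Lemma~3.1]{EK}.

\begin{lemma}\label{lem:pcf}
Let $n\in U$ and $\kappa=\cf(\alpha_n)$. The following are equivalent.
\begin{enumerate}
\item Conditions \textup{(a)}, \textup{(b)} and \textup{(c)} hold for $n$.
\item $\kappa$ is a calibre of $\omega^\omega$, and $\max\pcf(A_y)<\kappa$ for every $y\in Y_n$.
\item $\kappa$ is a calibre of $Q_y$ for every $y\in Y_n$.
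\item Condition \textup{(a)} holds, and $\kappa$ is a calibre of $(\prod_{m\in I}\theta_m,\leq^*)$ whenever $I\subseteq\omega\setminus\{n\}$ is infinite and each $\theta_m<\alpha_m$ is an infinite regular cardinal.
\end{enumerate}
\end{lemma}

\begin{proof}
$(1)\Rightarrow(2)$. By (a), the countable set $A_y$ is bounded in $\kappa$. Suppose that $\lambda=\cf(\prod A_y/\mathcal D)\geq\kappa$ for some ultrafilter $\mathcal D$, which must then be nonprincipal. Take the least ordinal $\nu$ with $A_y\cap\nu\in\mathcal D$. It is a limit point of $A_y$, so it is a singular cardinal of countable cofinality below $\kappa$. No bounded subset of $\nu$ lies in $\mathcal D$. Hence $\lambda\in\PP(\nu)$, and $\kappa\in\PP(\nu)$ by No Holes. For each $\beta<\nu$ there are infinitely many $m$ with $\beta<\cf(y(m))<\alpha_m$. Thus $\nu\leq\ell$, contrary to (c).

\medskip

\noindent $(2)\Rightarrow(3)$. Let $I=\{m:\cf(y(m))=\omega\}$. A coordinate at which $y$ is zero or a successor contributes to $Q_y$ a factor with a largest element. Countably many coordinates of the same uncountable cofinality $\theta$ contribute a factor with a cofinal chain of type $\theta$. Therefore $Q_y$ has a cofinal subset isomorphic to
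\begin{equation}\label{eq:Qy}
 \omega^I\times\prod A_y .
\end{equation}
The first factor is countable or isomorphic to $\omega^\omega$, and the second has cofinality below $\kappa$. Now apply Lemma~\ref{lem:calibre}(2).

\medskip

\noindent $(3)\Rightarrow(4)$. If $\alpha_m>\kappa$ for some $m\neq n$, let $y$ be $\kappa$ at $m$ and $0$ elsewhere. Then $Q_y$ has order type $\kappa$, so $\kappa$ is not a calibre of it. This proves (a). For the second assertion, apply (3) to the point that is $\theta_m$ at each $m\in I$ and $0$ elsewhere.

\medskip

\noindent $(4)\Rightarrow(1)$. Taking every $\theta_m$ to be $\omega$ gives (b). Suppose that $\nu\leq\ell$ and that $\kappa\in\PP(\nu)$ is witnessed by a scale in $\prod A$ modulo $J$. Each $a\in A$ is below infinitely many $\alpha_m$. We may thus enumerate $A$ without repetitions as $\langle\theta_m:m\in I\rangle$, where $n\notin I$ and $\theta_m<\alpha_m$. A subsequence of the scale of length $\kappa$ is unbounded modulo $J$, and hence modulo finite sets. This contradicts (4).
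\end{proof}

\subsection*{{\sf Sufficiency:}}

We first extend~\eqref{P} to all $\sigma$-compact ordinals. Under $\ch$ the conclusion is Rudin's theorem~\cite{Rudin1974}; see also~\cite{Kunen}. Box products of compact ordinals were studied further by Yang and Williams~\cite{YangWilliams}. We include a proof of the form we need and claim no priority for it. The tree of partitions is modeled on the one in~\cite{Rudin1971}.

\begin{proposition}\label{prop:para}
Assume~\eqref{P}. Every box product of countably many $\sigma$-compact ordinals is paracompact.
\end{proposition}

\begin{proof}
A $\sigma$-compact ordinal is a topological sum of compact ordinals, and box products distribute over sums. It is therefore enough to treat $K=\bx_n(\beta_n+1)$. Let $\mathcal U$ be a cover of $K$ by saturated open sets. By Theorem~\ref{thm:kunen}, it suffices to refine $\mathcal U$ by a partition into saturated open sets. For each $y\in K$, fix $h_y\in Q_y$ such that $N(h_y,y)$ lies in a member of $\mathcal U$.

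A \emph{frame} is a sequence $S=\langle S_n:n<\omega\rangle$, where $S_n$ is a countable closed subset of $\beta_n+1$ containing $\beta_n$. Frames are compared by coordinatewise inclusion. Put $K_S=\bx_nS_n$, and define $r_S:K\to K_S$ by
\[
 r_S(x)(n)=\min\{s\in S_n:x(n)\leq s\}.
\]
For $s\in S_n\cup\{-1\}$ we have $x(n)\leq s$ if and only if $r_S(x)(n)\leq s$. Hence $r_S$ is continuous. The space $K_S$ embeds as a closed subspace of $\bx^\omega(\gamma+1)$ for some countable $\gamma$. By~\eqref{P} and Theorem~\ref{thm:kunen}, every cover of $K_S$ by saturated open sets is refined by a partition into saturated clopen sets.

Say that $W\subseteq K$ is \emph{$S$-determined} if it is the preimage under $r_S$ of a saturated clopen subset of $K_S$. Such sets are saturated and clopen, and they are closed under complements and countable intersections. If $S\subseteq T$, then $r_T\leq r_S$ and $r_S=r_S\circ r_T$, so every $S$-determined set is $T$-determined.

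\begin{claim}\label{claim:step}
Every $S$-determined set $W$ can be partitioned into sets of two kinds:
\begin{enumerate}
\item saturated open sets contained in a member of $\mathcal U$;
\item sets $V$ for which there is a frame $T\supseteq S$ such that $V$ is $T$-determined and $r_T(x)\neq r_S(x)$ for every $x\in V$.
\end{enumerate}
\end{claim}

\begin{proof}
For $y\in W\cap K_S$, define $g_y\in Q_y$ as follows. If $y(n)$ is a limit point of $S_n$, choose $g_y(n)\in S_n$ with $h_y(n)\leq g_y(n)<y(n)$. Otherwise let $g_y(n)$ be the immediate predecessor of $y(n)$ in $S_n\cup\{-1\}$. Partition $W\cap K_S$ into saturated clopen subsets of $K_S$, each contained in some $N(g_y,y)$. Their preimages under $r_S$ partition $W$.

Consider a piece $C\subseteq N(g_y,y)$. The set $r_S^{-1}[C]\cap N(h_y,y)$ is of the first kind. Put $V=r_S^{-1}[C]\setminus N(h_y,y)$, and obtain $T_n$ by adding $h_y(n)$ to $S_n$ whenever $h_y(n)\neq-1$. Then $V$ is $T$-determined.

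Let $x\in V$. For all but finitely many $n$ we have
\[
 g_y(n)<x(n)\leq r_S(x)(n)\leq y(n).
\]
Since $x\notin N(h_y,y)$, one of these $n$ also satisfies $x(n)\leq h_y(n)$. For this $n$ we have $g_y(n)<h_y(n)$, so $g_y(n)$ is the predecessor of $y(n)$ in $S_n\cup\{-1\}$. Hence $r_T(x)(n)\leq h_y(n)<y(n)=r_S(x)(n)$.
\end{proof}

We now define disjoint families $\mathcal W_\xi$ for $\xi<\omega_1$, assigning to each member a frame that determines it. Start with $\mathcal W_0=\{K\}$ and any frame. At stage $\xi+1$, apply the claim to each member of $\mathcal W_\xi$. Set aside the pieces of the first kind, and let $\mathcal W_{\xi+1}$ consist of the pieces of the second kind. At a limit $\xi$, take all nonempty intersections $\bigcap_{\eta<\xi}W_\eta$ with $W_\eta\in\mathcal W_\eta$. The frames of the sets $W_\eta$ increase. The coordinatewise closure of their union is a frame, and it determines the intersection.

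The pieces set aside are pairwise disjoint, saturated and open, and they refine $\mathcal U$. Suppose that a point $x$ lies in none of them. Then $x$ lies in a member of every $\mathcal W_\xi$, with frame $S^\xi$, say. The functions $r_{S^\xi}(x)$ are pointwise nonincreasing in $\xi$, and they change at every successor step. But each coordinate can decrease only finitely often, so there can be only countably many changes. This contradiction shows that the pieces cover $K$.
\end{proof}

Assume now~\eqref{P} and item (3) of Theorem~\ref{thm:main}. If $U$ is empty, then $X$ is paracompact by the proposition, so suppose $U\neq\varnothing$. For distinct $m,n\in U$, condition (a) gives
\[
 \alpha_m\leq\cf(\alpha_n)\leq\alpha_n\leq\cf(\alpha_m)\leq\alpha_m.
\]
Thus all the factors indexed by $U$ are equal to one ordinal $\alpha$. Put $\kappa=\cf(\alpha)$. If $|U|\geq2$, then $\alpha=\kappa$.

Let $X'$ be the box product obtained from $X$ by replacing $\alpha_n$ with $\alpha+1$ for $n\in U$. It is paracompact by Proposition~\ref{prop:para}. For $p\in X'$, put
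\[
 B(p)=\{n\in U:p(n)=\alpha\}.
\]
The next lemma follows Hart's method~\cite{Hart} of passing discrete families to a paracompact superspace; compare~\cite[Lemma~3.8]{Kojman}.

\begin{lemma}\label{lem:reflect}
Let $\mathcal H$ be a discrete family of subsets of $X$, and let $p\in X'$. If $B(p)$ is finite or $\kappa>\omega_1$, then some neighborhood of $p$ in $X'$ meets at most one member of $\mathcal H$.
\end{lemma}

\begin{proof}
Put $B=B(p)$. If $B$ is empty, then $p$ lies in the open subspace $X$ and there is nothing to prove. Assume that $B\neq\varnothing$ and that every neighborhood of $p$ meets two members of $\mathcal H$.

Let $Q=Q_{p\restriction(\omega\setminus B)}$. Fix $n_0\in B$, and let $y\in Y_{n_0}$ agree with $p$ outside $B$ and vanish on $B\setminus\{n_0\}$. Then $Q\cong Q_y$, so $\kappa$ is a calibre of $Q$ by Lemma~\ref{lem:pcf}. Fix an increasing continuous sequence $\langle c_\xi:\xi<\kappa\rangle$ cofinal in $\alpha$. For $\xi<\kappa$ and $q\in Q$, choose two points from distinct members of $\mathcal H$ in the neighborhood
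\[
 \{x\in X':c_\xi<x(n)\text{ for }n\in B,\text{ and }q(n)<x(n)\leq p(n)\text{ for }n\notin B\}.
\]
Both points lie in $X$. Hence there is $\pi_\xi(q)<\kappa$ such that all their values on $B$ are below $c_{\pi_\xi(q)}$. By Lemma~\ref{lem:calibre}(1), for each $\xi$ there is $\eta(\xi)<\kappa$ such that $\{q:\pi_\xi(q)\leq\eta(\xi)\}$ is cofinal in $Q$.

Choose a limit ordinal $\delta<\kappa$ closed under $\xi\mapsto\eta(\xi)$. If $B$ is infinite, then $\kappa>\omega_1$, and we also require $\cf(\delta)=\omega_1$. Let $p^*\in X$ agree with $p$ outside $B$ and have the value $c_\delta$ on $B$. By the choice of $\delta$, every neighborhood of $p^*$ contains a set of the form
\[
 \{x:c_\xi<x(n)\leq c_\delta\text{ for }n\in B,\text{ and }q(n)<x(n)\leq p(n)\text{ for }n\notin B\}
\]
with $\xi<\delta$ and $q\in Q$. Take $q'\geq q$ with $\pi_\xi(q')\leq\eta(\xi)<\delta$. The two points chosen for $\xi$ and $q'$ belong to this set. Thus $\mathcal H$ is not discrete at $p^*$, a contradiction.
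\end{proof}

If $U$ is finite or $\kappa>\omega_1$, the lemma applies to every point of $X'$, and we put $X^*=X'$. In the remaining case, $U$ is infinite and $\kappa=\omega_1$, so every $\alpha_n$ is at most $\omega_1$. For $\gamma<\omega_1$, the set
\[
 Z_\gamma=\{x\in X':x(n)\leq\gamma\text{ for all but finitely many }n\}
\]
is saturated and clopen in $X'$. Therefore so is $Z_\gamma\setminus\bigcup_{\beta<\gamma}Z_\beta$. It follows that $X^*=\bigcup_{\gamma<\omega_1}Z_\gamma$ is a topological sum of paracompact spaces. It contains $X$, and $B(p)$ is finite for all its points $p$.

In both cases, $X^*$ is a paracompact space containing $X$, and every discrete family in $X$ is discrete in $X^*$. Such a family has a disjoint open expansion in $X^*$, and hence in $X$. This proves $(3)\Rightarrow(2)$ of Theorem~\ref{thm:main}. The implication $(2)\Rightarrow(1)$ is trivial.

\subsection*{{\sf Necessity:}}

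We now work in $\zfc$. As in~\cite{EK} and~\cite{ErdosRudin}, the two closed sets will be an edge and a diagonal. Those arguments obtain the diagonal from a scale. A failure of (b) need not provide a scale when $\bb<\dd$, so we allow the diagonal to be the graph of an arbitrary function. We show that normality would let us lower this function again and again.

Given a closed subset $E$ of a space $Y$, call a subset of $Y$ \emph{remote} if its closure is disjoint from $E$.

\begin{lemma}\label{lem:diagonal}
Let $\kappa$ be regular and uncountable, let $E$ be closed in $Y$, and suppose that $\kappa\times Y$ is normal. If $Z$ is the union of an increasing sequence $\langle Z_\xi:\xi<\kappa\rangle$ of remote sets, then $Z$ is a union of countably many remote sets.
\end{lemma}

\begin{proof}
Call $\sigma:Z\to\kappa$ a \emph{rank} if $\{z:\sigma(z)\leq\xi\}$ is remote for every $\xi<\kappa$. The function $\sigma_0(z)=\min\{\xi:z\in Z_\xi\}$ is a rank.

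\begin{claim}
For every rank $\sigma$ there is a rank $\sigma'$ such that $\sigma'(z)<\sigma(z)$ whenever $\sigma(z)>0$.
\end{claim}

\begin{proof}
Let $\tau(z)$ be the largest ordinal at most $\sigma(z)$ that is zero or a limit. Since $\sigma(z)<\tau(z)+\omega$, the function $\tau$ is a rank. Define the edge and the diagonal by
\[
 F=\kappa\times E,\qquad G=\cl\{(\tau(z),z):z\in Z\}.
\]
For each $\xi<\kappa$, the open set
\[
 [0,\xi]\times\bigl(Y\setminus\cl\{z:\tau(z)\leq\xi\}\bigr)
\]
contains $[0,\xi]\times E$ and misses $G$. Thus $F\cap G=\varnothing$. By normality, there is an open $W\supseteq G$ whose closure misses $F$. Put
\[
 \sigma'(z)=\min\{\beta:(\beta,z)\in W\}.
\]
If $\tau(z)=0$, then $\sigma'(z)=0$. Otherwise $\tau(z)$ is a limit, and $\sigma'(z)<\tau(z)$ because $W$ is open. So $\sigma'$ satisfies the required inequality.

The set $\{z:\sigma'(z)\leq\xi\}$ lies in the projection to $Y$ of $\cl(W)\cap([0,\xi]\times Y)$. This projection is closed, as $[0,\xi]$ is compact, and it misses $E$. Hence $\sigma'$ is a rank.
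\end{proof}

Iterating the claim gives ranks $\sigma_j$ for $j<\omega$. There is no infinite descending sequence of ordinals, so $Z$ is the union of the remote sets $\{z:\sigma_j(z)=0\}$.
\end{proof}

\begin{proposition}\label{prop:nonnormal}
Let $\kappa$ be regular and uncountable, and let $\theta_i$ be an infinite regular cardinal for each $i<\omega$. If $\kappa\times\bx_i(\theta_i+1)$ is normal, then $\kappa$ is a calibre of $(\prod_i\theta_i,\leq^*)$.
\end{proposition}

\begin{proof}
Put $Y=\bx_i(\theta_i+1)$, $Z=\prod_i\theta_i$ and $\Delta=\langle\theta_i:i<\omega\rangle$. The set $E=\{y\in Y:y=^*\Delta\}$ is closed.

\begin{claim}
A set $R\subseteq Z$ is remote if and only if there is $h\in Z$ such that $h<^*z$ fails for every $z\in R$.
\end{claim}

\begin{proof}
If $h$ is such a function, then $\{y:h<^*y\}$ is an open set that contains $E$ and misses $R$. Conversely, let $R$ be remote. For each $k<\omega$, the points that agree with $\Delta$ from coordinate $k$ on form a compact subset of $E$. Cover it by finitely many basic open sets that miss $R$. Taking the maximum of their lower bounds, we find $h_k\in Z$ such that no $z\in R$ satisfies $h_k(i)<z(i)$ for all $i\geq k$. Let $h(i)=\max_{k\leq i}h_k(i)$. If $h(i)<z(i)$ for all $i\geq k$, then the same is true of $h_k$, so $z\notin R$.
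\end{proof}

Every countable subset of $Z$ is $<^*$-bounded in $Z$. By the claim, $Z$ is not a union of countably many remote sets. Suppose that $\langle p_\xi:\xi<\kappa\rangle$ has no $\leq^*$-bounded subsequence of length $\kappa$. Then the sets
\[
 Z_\xi=\{z\in Z:p_\eta<^*z\text{ fails for all }\eta\geq\xi\}
\]
increase and cover $Z$. Each $Z_\xi$ is remote, as witnessed by $p_\xi$. This contradicts Lemma~\ref{lem:diagonal}.
\end{proof}

Suppose now that $X$ is normal, let $n\in U$, and put $\kappa=\cf(\alpha_n)$. We verify item (4) of Lemma~\ref{lem:pcf}. The factor $\alpha_n$ contains a closed copy of $\kappa$. If $\alpha_m>\kappa$ for some $m\neq n$, then $X$ contains a closed copy of $\kappa\times(\kappa+1)$. This space is not normal, by Lemma~\ref{lem:diagonal} with $E=\{\kappa\}$ and $Z_\xi=\xi$. So (a) holds.

Given $I$ and $\theta_m$ as in item (4), the space $X$ contains a closed copy of $\kappa\times\bx_{m\in I}(\theta_m+1)$, and Proposition~\ref{prop:nonnormal} applies. This proves $(1)\Rightarrow(3)$, and Theorem~\ref{thm:main} follows.

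\begin{proof}[Proof of Corollary~\ref{cor:examples}]
In (1) and (2) we have $\ell=\aleph_\omega$. Item (1) holds because $\aleph_{\omega+1}\in\PP(\aleph_\omega)$. Under $\ch$, condition (b) holds exactly when $\kappa>\omega_1$, and (2) and (3) follow from No Holes.

For (4), the displayed inequality gives $|Q_y|<\cf(\alpha_n)$, so it implies item (3) of Lemma~\ref{lem:pcf}. Conversely, assume (a)--(c) for $n$, put $\kappa=\cf(\alpha_n)$, and let $y\in Y_n$. The cardinal
\[
 \mu=\min_{k>n}\,\sup_{m\geq k}|y(m)+1|
\]
satisfies $\mu<\kappa$ and $\mu\leq\ell$. If the displayed inequality fails, then $\mu^{\aleph_0}\geq\kappa$. Under $\gch$, either $\kappa=\omega_1$, or $\mu$ is singular of countable cofinality and $\kappa=\mu^+$. The first possibility contradicts (b), and the second contradicts (c).
\end{proof}

\section{Topological characterization of normality}\label{sec:top}

Conditions (a)--(c) describe the neighborhood filters of $Y_n$. We now express them in terms of projections and cardinal functions. The computation of tightness is the one in~\cite[Section~4]{EK}, with coordinates of countable cofinality allowed.

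\begin{theorem}\label{thm:projection}
Let $n\in U$ and $\kappa=\cf(\alpha_n)$. In $\zfc$, conditions \textup{(a)--(c)} hold for $n$ if and only if the projection $X\to Y_n$ is closed. If $\kappa>\dd$, they hold if and only if $t(y,Y_n)<\kappa$ for all $y\in Y_n$. Moreover, $t(y,Y_n)=\chi(y,Y_n)$ for every $y$.
\end{theorem}

\begin{proof}
Write $X=\alpha_n\times Y_n$, and assume (a)--(c). Let $C\subseteq X$ be closed, and let $y$ lie in the closure of its projection. For each $h\in Q_y$, choose $(\beta_h,y_h)\in C$ with $y_h\in(h,y]$. By Lemmas~\ref{lem:pcf} and~\ref{lem:calibre}(1), there is $\beta<\alpha_n$ such that $\beta_h\leq\beta$ for cofinally many $h$. Then $y$ lies in the closure of the projection of $C\cap([0,\beta]\times Y_n)$. That projection is closed, so $y$ lies in the projection of $C$.

For the converse, let $h+1$ denote the pointwise successor of $h$. For $g,h\in Q_y$ we have $h+1\in(g,y]$ exactly when $h\geq g$. Hence, for $R\subseteq Q_y$,
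\begin{equation}\label{eq:closure}
 y\in\cl\{h+1:h\in R\}\quad\Longleftrightarrow\quad R\text{ is cofinal in }Q_y .
\end{equation}
If one of (a)--(c) fails, the same two lemmas give $y\in Y_n$ and a function $\pi:Q_y\to\alpha_n$ that is bounded on no cofinal set. Let $C=\cl\{(\pi(h),h+1):h\in Q_y\}$. By~\eqref{eq:closure}, the point $y$ lies in the closure of the projection of $C$, but $C$ misses $[0,\beta]\times\{y\}$ for every $\beta<\alpha_n$. So the projection is not closed.

It also follows from~\eqref{eq:closure} that
\[
 t(y,Y_n)=\chi(y,Y_n)=\max\{\aleph_0,\cf(Q_y)\}.
\]
By~\eqref{eq:Qy}, this cardinal lies between $\max\pcf(A_y)$ and $\max\{\dd,\max\pcf(A_y)\}$. When $\kappa>\dd$, the condition on tightness is therefore equivalent to item (2) of Lemma~\ref{lem:pcf}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:top}]
The equivalences follow from Theorems~\ref{thm:main} and~\ref{thm:projection}. Adding a factor $\omega+1$ does not affect conditions (a)--(c). So if $X$ is normal, then $X\times(\omega+1)$ is normal, and $X$ is countably paracompact by Dowker's theorem~\cite{Dowker}.
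\end{proof}

\section{Countable paracompactness}\label{sec:cpc}

We use the standard characterization: a space is countably paracompact if and only if every decreasing sequence of closed sets $G_k$ with empty intersection has a decreasing open expansion $W_k\supseteq G_k$ with $\bigcap_k\cl(W_k)=\varnothing$. The closed sets below are obtained by cutting a diagonal with the sets Rudin used in~\cite{Rudin1971}. The interleaving in Case~2 comes from~\cite{EK}.

\begin{proof}[Proof of Theorem~\ref{thm:cpc}]
Suppose first that the condition fails for some $n\in U$, and put $\kappa=\cf(\alpha_n)$. As in Lemma~\ref{lem:pcf}, the space $X$ contains a closed copy of $\kappa\times\bx_{i<\omega}(\theta_i+1)$, where $\prod_i\theta_i$ has a scale $\langle p_\xi:\xi<\kappa\rangle$ modulo an ideal $J$ containing the finite sets. We can arrange one of three cases:
\begin{enumerate}
\item every $\theta_i$ is $\kappa$, each $p_\xi$ is constantly $\xi$, and $J$ is the finite ideal;
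\item $\omega_1<\theta_i<\kappa$ for every $i$;
\item every $\theta_i$ is $\omega$, and $J$ is the finite ideal.
\end{enumerate}
These correspond to infinitely many factors above $\kappa$,  a failure of (c), and $\kappa=\bb=\dd$, respectively.

We work in this closed subspace and suppose that it is countably paracompact. Put $\Delta=\langle\theta_i:i<\omega\rangle$, and let
\[
 F=\kappa\times\{\Delta\},\qquad D=\{(\xi,z):p_\xi<_Jz\text{ fails}\}.
\]
The open sets $[0,\xi]\times(p_\xi,\Delta]$ cover $F$ and miss $D$. Hence the closed sets
\[
 G_k=\{(\xi,z)\in\cl(D):z\restriction k=\Delta\restriction k\}
\]
decrease and have empty intersection. Choose $W_k$ as in the characterization above. Since $F$ is countably compact, we can fix $k$ with $\cl(W_k)\cap F=\varnothing$. For each $\delta<\kappa$, choose $h_\delta\in\prod_i\theta_i$ such that $\{\delta\}\times(h_\delta,\Delta]$ misses $W_k$.

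It suffices to find a limit ordinal $\gamma<\kappa$ and a point $z$ such that
\begin{equation}\label{eq:goal}
 (\gamma,z)\in G_k\quad\text{and}\quad h_\delta<z\text{ for cofinally many }\delta<\gamma .
\end{equation}
Indeed, $(\gamma,z)$ is then a point of the open set $W_k$ and a limit of points $(\delta,z)$ outside it. In each case we put $z\restriction k=\Delta\restriction k$, and we define $z(i)$ for $i\geq k$.

\medskip

\noindent\emph{Case 1.} Take a limit $\gamma<\kappa$ such that $h_\delta$ has all its values below $\gamma$ for every $\delta<\gamma$. Put $z(i)=\gamma$. Then $(\gamma,z)\in D$, and~\eqref{eq:goal} holds.

\medskip

\noindent\emph{Case 2.} For $\zeta<\omega_1$, recursively choose strictly increasing ordinals $\xi_\zeta<\kappa$ and pointwise strictly increasing functions $z_\zeta\in\prod_i\theta_i$ with
\[
 z_\zeta<_Jp_{\xi_\zeta}\qquad\text{and}\qquad h_{\xi_\zeta}<z_{\zeta+1}.
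\]
Put $\gamma=\sup_\zeta\xi_\zeta$ and $z(i)=\sup_\zeta z_\zeta(i)$. Let $z'_\zeta$ be $z_\zeta$ with its first $k$ values replaced by those of $\Delta$. The points $(\xi_\zeta,z'_\zeta)$ lie in $D$. There are only countably many coordinates, so every neighborhood of $(\gamma,z)$ contains a final segment of these points. Thus~\eqref{eq:goal} holds.

\medskip

\noindent\emph{Case 3.} By the pigeonhole principle, there is $g\in\omega^\omega$ such that each set
\[
 S_m=\{\delta<\kappa:h_\delta\restriction(m+1)=g\restriction(m+1)\}
\]
is unbounded in $\kappa$. Choose $\gamma<\kappa$ of countable cofinality such that every $S_m$ is cofinal in $\gamma$, and such that $g<^*p_\gamma$ and $h_\delta<^*p_\gamma$ for all $\delta<\gamma$. Recursively choose increasing integers $m_j$ and ordinals $\delta_j\in S_{m_j}$ increasing to $\gamma$, so that at the coordinate $m_{j+1}$ all of $g,h_{\delta_0},\dots,h_{\delta_j}$ are below $p_\gamma$. Put $z(i)=\sup_j(h_{\delta_j}(i)+1)$.

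For $j'>j$ we have $h_{\delta_{j'}}(m_{j+1})=g(m_{j+1})$. Hence $z(m_{j+1})\leq p_\gamma(m_{j+1})$ whenever $m_{j+1}\geq k$. So $(\gamma,z)\in D$, and again~\eqref{eq:goal} holds. This proves that the condition is necessary.

\medskip

Now assume the condition. If $U$ is empty, then $X$ is paracompact. Otherwise let $\kappa_0=\min\{\cf(\alpha_n):n\in U\}$, and choose $N>0$ with $\alpha_m\leq\kappa_0$ for all $m\geq N$. The space $T=\bx_{m\geq N}\alpha_m$ satisfies item (3) of Theorem~\ref{thm:main}, so it is countably paracompact by Corollary~\ref{cor:top}.

Split each $\sigma$-compact factor among the first $N$ into compact intervals. This expresses $X$ as a topological sum of spaces $C\times T$, where $C$ is the product of a compact space with the ordinals $\alpha_n$ for $n\in U\cap N$. In particular, $C$ is countably compact.

For $n\in U\cap N$, apply Lemma~\ref{lem:pcf} to $\alpha_n\times T$. It shows that $\cf(\alpha_n)$ is a calibre of $Q_y$ for every $y\in T$. Finitely many applications of Lemma~\ref{lem:calibre} now show that any function from $Q_y$ to $C$ sends some cofinal set into a compact subset of $C$. As in Theorem~\ref{thm:projection}, the projection $C\times T\to T$ is closed.

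Its fibers are countably compact, so it sends a decreasing sequence of closed sets with empty intersection to another such sequence. Expanding the latter in $T$ and taking preimages shows that $C\times T$ is countably paracompact. Hence so is $X$.
\end{proof}

\end{document}
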